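\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bun}{\mathfrak{Bun}}
\newcommand{\sH}{\mathfrak{H}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\sN}{\mathfrak{N}}
\newcommand{\sT}{\mathfrak{T}}
\newcommand{\sU}{\mathfrak{U}}
\newcommand{\sX}{\mathfrak{X}}
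\newcommand{\sY}{\mathfrak{Y}}
\newcommand{\sZ}{\mathfrak{Z}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lier}{\mathfrak{r}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\liesp}{\mathfrak{sp}}
\newcommand{\lieso}{\mathfrak{so}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pD}{{}^{\mathrm p}D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Higher connectedness of Higgs bundle moduli]
{Higher connectedness of Higgs bundle moduli for complex reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

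\begin{abstract}
We show that the space of semistable $G$-Higgs bundles on a fixed smooth principal bundle, over a compact Riemann surface $X$ of genus $g\geq2$, is $4(g-1)(\hv-1)$-connected. Here $G$ is any complex reductive Lie group, possibly disconnected, and $\hv$ is the least dual Coxeter number of its simple factors. Hence the moduli stack has the homotopy groups of $\Map(X,BG)$ in that range. In degree zero this is a theorem of Garc\'ia-Prada and Oliveira. For each simple type and each topological class we also find the exact connectivity, outside an explicit finite set of genera.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$ and let $G$ be a complex reductive Lie group, not necessarily connected. Much of what is known about the topology of the moduli space $\M_G$ of $G$-Higgs bundles on $X$ comes from Hitchin's study \cite{Hi} of the $L^2$-norm of the Higgs field. By finding the local minima of this function, Garc\'ia-Prada and Oliveira \cite{GO} proved that the subspace $\M_G(c)$ of Higgs bundles of topological class $c$ is non-empty and connected, for all $G$ and $c$.

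Their theorem can be phrased in terms of the moduli stack $\sM_G$ of semistable $G$-Higgs bundles, which has the same components as $\M_G$. Remembering only the underlying topological bundle gives a map
\[
\kappa:\sM_G\longrightarrow\Map(X,BG),
\]
and the theorem says that $\kappa$ is bijective on $\pi_0$. In this paper we ask up to which degree $\kappa$ is an equivalence. Its homotopy fibre over $c$ is the space $\B^{ss}(c)$ of semistable pairs $(\bar\partial,\varphi)$ on a fixed smooth bundle $\EE$ of class $c$.

Let $\lieg_{ss}$ be the semisimple part of the Lie algebra of $G$. We assume $\lieg_{ss}\neq0$, since otherwise $\B^{ss}(c)$ is a vector space. Let $\hv$ be the least dual Coxeter number of a simple factor of $\lieg_{ss}$, and put
\[
N=4(g-1)(\hv-1).
\]

\begin{theorem}\label{thm:A}
For every complex reductive Lie group $G$, every class $c$ and every $g\geq2$, the space $\B^{ss}(c)$ is non-empty and $N$-connected. Hence $\kappa$ induces isomorphisms on homotopy groups, and on homology and cohomology with any coefficients, in all degrees $k\leq N$.
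\end{theorem}

The slope $4(\hv-1)$ in $g$ is optimal for every simple type. In fact we determine the exact connectivity. Suppose that $\lieg_{ss}$ is simple. Call $c$ \emph{inner} if the structure group of the Lie algebra bundle $\EE(\lieg_{ss})$ reduces to the inner automorphisms, as is always the case for connected $G$. Put $m(c)=2$ if $\lieg_{ss}$ is $\liesl(n,\CC)$ or $\liesp(2n,\CC)$ and this Lie algebra bundle is trivial. Put $m(c)=1$ in all other cases.

\begin{theorem}\label{thm:B}
Let $\lieg_{ss}$ be simple. If $\lieg_{ss}\neq\liesl(2,\CC)$ assume $g\geq10$, and if $\lieg_{ss}=\lieso(n,\CC)$ assume also $g\geq2n-6$. Then the first non-trivial homotopy group of $\B^{ss}(c)$ is in degree
\[
\begin{cases}
N+m(c)&\text{if }\lieg_{ss}=\liesl(2,\CC),\\
N+m(c)(2\hv-4)-1&\text{if }\lieg_{ss}=\liesl(n,\CC),\ n\geq3,\text{ and $c$ is inner},\\
N+m(c)(2\hv-4)&\text{otherwise.}
\end{cases}
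\]
\end{theorem}

The first line shows that $N$ cannot be replaced by $N+1$ in Theorem \ref{thm:A}, in any genus. For general $G$, the space $\B^{ss}(c)$ is a product of spaces attached to simple Lie algebras (Lemma \ref{lem:product}), so its exact connectivity is determined as well when $g$ is large. The proof of Theorem \ref{thm:B} uses only the weaker condition \eqref{eq:genus} on $g$. For each simple type, finitely many genera fail that condition. For those we prove the bound of Theorem \ref{thm:A}, but we do not determine the exact value.

Non-abelian Hodge theory carries these results over to representations of $\pi_1X$.

\begin{theorem}\label{thm:C}
Let $G$ be connected and let $R$ be any connected component of $\Hom(\pi_1X,G)$. Then
\[
\pi_kR\cong(\pi_kG)^{2g}\oplus\pi_{k+1}G\qquad\text{for }1\leq k\leq N.
\]
\end{theorem}

Earlier results on higher homotopy groups are discussed in Remark \ref{rmk:known}. The closest one \cite{BGG} treats $\GL(n,\CC)$ in coprime degree, where the moduli space is smooth, and reaches about half of our range.

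Instead of the Hitchin function we use the Harder--Narasimhan stratification of the space of all Higgs bundles, as Atiyah and Bott \cite{AB} did for bundles, and Daskalopoulos, Weitsman, Wentworth and Wilkin \cite{DWWW} did for Higgs bundles of rank two. This space is singular, and its strata have no normal bundles. Braden's theorem replaces them by families of affine cones. The centre of the unipotent radical splits a vector space off each cone, and this produces the dual Coxeter number. The strata which attain the resulting bound come from the Heisenberg parabolic subgroup or, in type $A$, from a line or a hyperplane. We compute their first non-zero contributions.

\section{$G$-Higgs bundles of a fixed topological class}

\subsection{The spaces}
Let $K$ be the canonical bundle of $X$. A \emph{$G$-Higgs bundle} $(E,\varphi)$ consists of a holomorphic principal $G$-bundle $E$ and a section $\varphi\in H^0(\ad(E)\otimes K)$. It is \emph{semistable} if the Higgs vector bundle $(\ad(E),\ad\varphi)$ is semistable. This agrees with the definition by parabolic reductions used in \cite{GO}, with the parameter determined by $c$. See \cite[Lemma 4.3]{BG} for connected $G$. In general one passes to the covering $E/G_0$ and uses the uniqueness of the canonical reduction.

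For a Higgs vector bundle $V$, write $\HH^i(V)$ for the hypercohomology of $V\to V\otimes K$. Serre duality and Riemann--Roch give
\begin{equation}\label{eq:RR}
\HH^2(V)\cong\HH^0(V^*)^*,\qquad\sum_i(-1)^i\dim\HH^i(V)=-(2g-2)\rk V.
\end{equation}
If $V$ is semistable of negative slope, then $\HH^0(V)=0$.

Let $\Bun_G(c)$, $\sH_G(c)$ and $\sM_G(c)$ be the algebraic stacks of bundles, of Higgs bundles and of semistable Higgs bundles of class $c$. We often omit $G$ and $c$, and we use the subscript $n$ for $\GL(n,\CC)$. Stacks carry the classical topology, so the homotopy type of a quotient stack is its Borel construction.

Let $\A$ be the affine space of holomorphic structures on $\EE$ and let $\G$ be the complex gauge group, both suitably completed. Let $\B$ be the space of pairs $(\bar\partial,\varphi)$ with $\bar\partial\varphi=0$. It contracts onto $\A$ by scaling $\varphi$. A versal family of bundles is locally given by a map to $\A$ transverse to the $\G$-orbits. So the topological stacks underlying $\Bun$, $\sH$ and $\sM$ are $[\A/\G]$, $[\B/\G]$ and $[\B^{ss}/\G]$. Since $B\G\simeq\Map(X,BG)_c$ by \cite[\S2]{AB}, we get a fibration sequence
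\begin{equation}\label{eq:fibration}
\B^{ss}(c)\longrightarrow\sM_G(c)\longrightarrow\sH_G(c)\simeq\Bun_G(c)\simeq\Map(X,BG)_c.
\end{equation}

\begin{lemma}\label{lem:product}
The space $\B^{ss}(c)$ is the product of a vector space and of spaces $\B^{ss}(c_i)$, where $c_i$ is a class of $\Aut(\lieg_i)$-bundles on a connected unramified covering $X_i$ of $X$, and $\lieg_i$ is a simple factor of $\lieg_{ss}$. If $\lieg_{ss}$ is simple, there is one such factor and $X_1=X$.
\end{lemma}

\begin{proof}
The simple ideals in the fibres of $\ad(\EE)$ form an unramified covering of $X$. Let $f_i:X_i\to X$ be its components. Then $\ad(\EE)=\EE(\liez)\oplus\bigoplus_if_{i*}\mathfrak e_i$, where $\liez$ is the centre and $\mathfrak e_i$ is a bundle of simple Lie algebras on $X_i$. Once an origin of $\A$ is chosen, the pairs $(\bar\partial,\varphi)$ and the equation $\bar\partial\varphi=0$ decompose accordingly. The central part is a vector space. All summands have degree zero. Finally, a Higgs bundle on $X_i$ is semistable if and only if its direct image is, as one sees by pulling back to a Galois covering.
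\end{proof}

The same decomposition shows that $\prod_i\sM_{\Aut(\lieg_i)}(c_i)$ is a finite \'etale cover of the corresponding component of $\sM_{\Aut(\lieg_{ss})}$, and that $\sM_G\to\sM_{\Aut(\lieg_{ss})}$ is smooth.

\subsection{Constructible sheaves}
Let $\kk$ denote a finite prime field. By a \emph{local system} $\Lambda$ we mean one of finite rank over some $\kk$, and we keep the letter $\Lambda$ for its pull-backs. All functors are derived. We write $D^{\geq d}$ and $\pD^{\geq d}$ for the standard and the perverse $t$-structures. We use four standard facts. For the first three see \cite[\S\S2.2, 4.1]{BBD}, and for the fourth see \cite{Br}.
\begin{itemize}
\item[(S1)] If $Y$ is locally the zero set of $b$ functions on a smooth variety of dimension $a$, then local systems on $Y$ lie in $\pD^{\geq a-b}$.
\item[(S2)] If $f$ is an affine morphism, then $f_!$ preserves $\pD^{\geq d}$.
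\item[(S3)] Let $\cK\in\pD^{\geq d}$, and let $i$ be the inclusion of a closed subvariety meeting the support of $\cK$ in dimension at most $d'$. Then $i^!\cK\in D^{\geq d-d'}$.
\item[(S4)] Let $\pi:C\to Y$ be a family of affine cones with vertex section $i$, and let $\cK$ be $\CC^*$-equivariant. Then $\pi_*\cK=i^*\cK$ and $\pi_!\cK=i^!\cK$. In particular $H^*(Y,\pi_!\Lambda)$ is the relative cohomology of the map $C\smallsetminus Y\to Y$.
\end{itemize}

The next lemma is a familiar property of the Fourier--Sato transform.

\begin{lemma}\label{lem:fourier}
Let $d:A\to B$ be a map of vector bundles on a stack. Let $\pi$ and $\pi'$ be the projections from the cones $\ker d\subset A$ and $\ker d^*\subset B^*$. Then $\pi_!\Lambda\cong\pi'_!\Lambda[-2(\rk A-\rk B)]$.
\end{lemma}

\begin{proof}
Let $I\subset A\oplus B^*$ be the closed set where $\operatorname{Re}\langle\eta,da\rangle\leq0$. A closed half-space has no cohomology with compact support. Projecting first to $A$, we see that the direct image with compact support from $I$ equals the one from $\ker d\times B^*$. Projecting first to $B^*$, we see that it equals the one from $A\times\ker d^*$.
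\end{proof}

\section{Semistability and the Harder--Narasimhan stratification}

\subsection{Non-emptiness and simple connectedness}
The following dimension count refines one of Beilinson and Drinfeld \cite[\S2.10]{BD}.

\begin{proposition}\label{prop:codim}
For every $G$, the stack $\sM_G(c)$ is a local complete intersection of pure dimension. The closed substack $\sY$ where the bundle $E$ is unstable has codimension at least $(g-1)(\hv-1)+1$.
\end{proposition}

\begin{proof}
We may assume $G=\Aut(\lieg)$ with $\lieg$ simple. Put $b=(g-1)\dim\lieg$. The stack $\Bun$ is smooth of dimension $b$, and $\chi(\ad(E)\otimes K)=b$. So $\sH$ is locally cut out of a smooth stack by equations with expected dimension $2b$.

Every non-zero adjoint orbit has dimension at least that of the minimal nilpotent orbit, which is $2\hv-2$ by \cite{Wa}. In particular the nilradical $\lieu$ of a proper parabolic subalgebra has dimension at least $\hv-1$. An unstable stratum of $\Bun$ has codimension $(g-1)\dim\lieu+\deg E(\lieu)$, with $\deg E(\lieu)>0$ \cite[\S10]{AB}. Hence
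\begin{equation}\label{eq:AB}
\operatorname{codim}(\Bun\smallsetminus\Bun^{ss})\geq(g-1)(\hv-1)+1.
\end{equation}
This settles the open locus $H^0(\ad(E))=0$, over which $\sH$ is a vector bundle.

Since $h^0(\ad(E)\otimes K)=b+h^0(\ad(E))$, the rest of $\sH$ has dimension $b+\dim\mathfrak I$, where $\mathfrak I$ is the stack of pairs $(E,\xi)$ with $0\neq\xi\in H^0(\ad(E))$. The invariant polynomials of $\xi$ are constant on $X$. So its semisimple part has a constant conjugacy class, and reduces $E$ to a centralizer with Lie algebra $\lier$. Let $\lier=\bigoplus\lier_j$ be the Jacobson--Morozov grading of the generic value of the nilpotent part $\xi_n$. The resulting generic parabolic reduction extends over $X$, and $\xi_n$ is a section of $E(\lier_{\geq2})$.

The deformation complex of this reduction together with $\xi_n$ is
\[
\ad\xi_n:E(\lier_{\geq0})\longrightarrow E(\lier_{\geq2}).
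\]
The map is generically onto, so there are no obstructions. Also $\deg E(\lier_0)=0$ by self-duality. Thus these data form a stack of dimension
\[
(g-1)(\dim\lier_0+\dim\lier_1)-\deg E(\lier_1).
\]
Moreover $\deg E(\lier_1)\geq0$, because $\xi_n$ induces a generic isomorphism $E(\lier_1)^*\to E(\lier_1)$. If $o$ is the dimension of the orbit of the generic value of $\xi$, then $\dim\lier_0+\dim\lier_1=\dim\lieg-o$. Letting the semisimple part vary in the centre $\liez(\lier)$, we obtain a piece of $\mathfrak I$ of dimension at most
\[
b-(g-1)o+\dim\liez(\lier).
\]

Now $\dim\liez(\lier)$ is the number of simple roots outside the Levi subalgebra $\lier$, while $o/2$ is at least the number of positive roots outside it. So $\dim\liez(\lier)\leq o/2$. This gives $\dim\mathfrak I<b$, and $\sH$ is a local complete intersection of dimension $2b$. If $\lieg\neq\liesl(2,\CC)$, the highest root is not simple, and $\dim\liez(\lier)\leq o/2-1$. Then $b-\dim\mathfrak I\geq(2g-3)(\hv-1)+1$, which is enough.

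Finally let $\lieg=\liesl(2,\CC)$. A point of $\sY$ has a canonical Borel reduction with $\deg E(\lieu)>0$, and $\varphi$ does not lie in $E(\lieb)\otimes K$. The deformation complex of the reduction together with $\varphi$ is $E(\lieb)\to\ad(E)\otimes K$. The dual of its obstruction space consists of the $\xi\in H^0(\ad(E))=H^0(E(\lieb))$ with $[\varphi,\xi]\in E(\lieu)\otimes K$. This is zero, because $\ad v:\lieb\to\lieg/\lieu$ is injective for $v\notin\lieb$. So this locus has dimension $5(g-1)-\deg E(\lieu)\leq2b-g$.
\end{proof}

\begin{corollary}\label{cor:pi1}
The space $\B^{ss}(c)$ is non-empty and simply connected.
\end{corollary}

\begin{proof}
By \eqref{eq:AB}, the pair $(\Bun,\Bun^{ss})$ is $3$-connected. So the space $\A^{ss}$ of semistable holomorphic structures is non-empty and simply connected. The same holds for its preimage $\B^\circ\subset\B^{ss}$, which contracts onto it.

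By Proposition \ref{prop:codim}, (S1) and (S3), the local cohomology sheaves of $\sM$ along $\sY$ vanish in degrees $0$ and $1$. So $\sY$ is nowhere dense and disconnects no connected open subset of a chart. Hence the pair $(\sM,\sM\smallsetminus\sY)$ is $1$-connected. It is the Borel construction of $(\B^{ss},\B^\circ)$, which is therefore $1$-connected too.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $r\leq\infty$ be the least degree in which $H^r(\sH,\sM;\Lambda)\neq0$ for some local system $\Lambda$ on $\sH$. Then the first non-trivial homotopy group of $\B^{ss}(c)$ is in degree $r-1$.
\end{corollary}

\begin{proof}
The homotopy groups of $\B^{ss}$ are finitely generated. Indeed, we may take $G=\Aut(\lieg)$ with $\lieg$ simple. Then $\pi_1\sM=\pi_0\G$ is finite and $\sM$ is of finite type. So $\sM$ has finitely generated homotopy groups, as does $B\G$.

Let $\pi_k\B^{ss}$ be the first non-trivial one. Apply the Hurewicz theorem and the Serre spectral sequence of the pair $(\sH,\sM)$ over $B\G$. They give $H^j(\sH,\sM;\Lambda)=0$ for $j\leq k$, and
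\[
H^{k+1}(\sH,\sM;\Lambda)=\Hom_{\pi_1\sH}(\pi_k\B^{ss},\Lambda).
\]
This is non-zero for $\Lambda=\pi_k\B^{ss}\otimes\kk$ and a suitable $\kk$.
\end{proof}

\subsection{The strata}
By Lemma \ref{lem:product}, Theorems \ref{thm:A} and \ref{thm:B} reduce to the following two cases, which we assume until the proof of Theorem \ref{thm:C}:
\begin{itemize}
\item $G=\GL(n,\CC)$ with $n\geq2$;
\item $G=\Aut(\lieg)$ with $\lieg$ simple, and $c$ is not an inner class of type $A$.
\end{itemize}

A rational cocharacter $\lambda$ of the derived group of $G_0$ gives a grading $\lieg=\bigoplus\lieg_j$. It also gives a Levi subgroup $L=Z_G(\lambda)$ and opposite parabolic subgroups $P^\pm$, with nilradicals $\lieu=\lieg_{>0}$ and $\lieu^-=\lieg_{<0}$. Let $\sZ_\lambda$ be the stack of $L$-Higgs bundles which induce the class $c$ and for which each Higgs bundle $E_L(\lieg_j)$ is semistable of slope $j$. Let $\sZ_\lambda^\pm$ be the stack of $P^\pm$-Higgs bundles whose associated $L$-Higgs bundle lies in $\sZ_\lambda$.

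Tensor products of semistable Higgs bundles are semistable \cite{Si1}. So the Harder--Narasimhan filtration of $(\ad(E),\ad\varphi)$, indexed by slopes, is a self-dual filtration of Lie algebras. It defines the canonical parabolic reduction, whether or not $G$ is connected (cf.\ \cite[\S10]{AB} and \cite{DP}). Thus $\sH\smallsetminus\sM$ is the disjoint union of the locally closed substacks $\sZ_\lambda^+$, with $\lambda\neq0$ taken up to conjugacy. They can be listed so that $\sM$ together with any initial segment is open and of finite type.

The \emph{contribution} of a stratum is its local cohomology
\[
H^k_\lambda=H^k(\sU,\sU\smallsetminus\sZ^+_\lambda;\Lambda),
\]
where $\sU$ is any open substack in which the stratum is closed. These groups are finite, so passing to the limit over the strata is exact. The long exact sequences of triples give the following two rules, valid for any stratification of this kind.
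\begin{itemize}
\item[(R1)] For an open union of strata $\sU\supset\sM$, the dimension of $H^k(\sH,\sU;\Lambda)$ is at most the sum of the $\dim H^k_\lambda$ over the strata outside $\sU$.
\item[(R2)] If all contributions other than that of $\lambda$ vanish in degrees $\leq r+1$, then $H^r(\sH,\sM;\Lambda)\cong H^r_\lambda$.
\end{itemize}

\subsection{A substitute for the Thom isomorphism}
Let $\CC^*$ act on a separated scheme $Y$ of finite type which is covered by invariant affine open sets. Let $i_\pm:Y^\pm\to Y$ be the attracting and repelling schemes, with projections $q_\pm$ to the fixed locus. Braden's theorem \cite{Br} says that, for an equivariant constructible complex $\cK$, the natural map
\begin{equation}\label{eq:braden}
q_{+*}\,i_+^!\cK\longrightarrow q_{-!}\,i_-^*\cK
\end{equation}
is an isomorphism. See \cite[Theorem B]{Ri} for finite coefficients and for $Y$ not normal.

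Let $\sX=[Y/\GL(\nu,\CC)]$, where $Y$ is quasi-projective and the action is linearized. Let $\sZ$ be an open substack of finite type of the stack of maps $B\CC^*\to\sX$. Let $\sZ^\pm$ be the stacks of extensions of these maps to $[\CC/\CC^*]$, where $\CC^*$ acts with weight $\pm1$.

\begin{proposition}\label{prop:morse}
Suppose that evaluation at $1$ is a closed embedding $i:\sZ^+\to\sX$, and that $q:\sZ^-\to\sZ$ is representable. Then, for any local system $\Lambda$ on $\sX$,
\[
H^*(\sX,\sX\smallsetminus\sZ^+;\Lambda)\cong H^*(\sZ,q_!\Lambda).
\]
\end{proposition}

\begin{proof}
We may assume that $\sZ$ is connected. There is then a cocharacter of $\GL(\nu,\CC)$, with centralizer $Q$ and parabolic subgroups $Q^\pm$, such that $\sZ=[Z/Q]$ and $\sZ^\pm=[Z^\pm/Q^\pm]$. Here $Z$ is open in the fixed locus and $Z^\pm=q_\pm^{-1}Z$ (see \cite[\S1.4]{HL}).

Put $u=\dim Q^\pm/Q$. The map $[Y/Q]\to\sX$ is smooth of relative dimension $2u$, and the maps $\pi_\pm:[Z^\pm/Q]\to\sZ^\pm$ are affine space bundles of rank $u$. Therefore
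\[
i_+^!\Lambda=\pi_+^!i^!\Lambda[-4u]=\pi_+^*i^!\Lambda[-2u],
\qquad q_{-!}\Lambda=q_!\Lambda[-2u].
\]
The map \eqref{eq:braden} is built from adjunction and base change maps. So it is defined $Q$-equivariantly, and gives an isomorphism on $[Z/Q]$. Now take cohomology.
\end{proof}

Open substacks of $\sH$ of finite type are quotients of the above kind, by the usual Quot scheme construction. By the Rees construction, maps from $B\CC^*$ and from $[\CC/\CC^*]$ are graded and filtered Higgs bundles. The map $q:\sZ^-_\lambda\to\sZ_\lambda$ is representable because $\HH^0(E_L(\lieu^-))=0$. Hence
\begin{equation}\label{eq:contribution}
H^k_\lambda\cong H^k(\sZ_\lambda,\F_\lambda),\qquad\text{where }\F_\lambda=q_!\Lambda.
\end{equation}
Since $\sZ_\lambda^-$ contracts onto $\sZ_\lambda$, we have $\F_\lambda=\Lambda\otimes q_!\kk$.

\subsection{Deformation theory}
The fibre of $q$ over $(E_L,\varphi_L)$ is the space of Maurer--Cartan elements, modulo gauge equivalence, of the differential graded Lie algebra $\Omega^\bullet(X,E_L(\lieu^-))$ with differential $\bar\partial+\ad\varphi_L$.

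\begin{lemma}\label{lem:cone}
Let $\lien^\bullet$ be a differential graded Lie algebra with finite-dimensional cohomology $H^\bullet$ and with $H^0=0$. Suppose that it is also graded by finitely many negative weights, the lowest being $-t$. Let $C$ be its space of Maurer--Cartan elements modulo gauge equivalence. Then
\[
H^k_c(C,\kk)=0\qquad\text{for }k<\dim H^1-\dim H^2+\dim H^1_{-t}.
\]
\end{lemma}

\begin{proof}
The Kuranishi construction \cite{GM} identifies $C$ with the zero set of a map $H^1\to H^2$ which preserves weights and has no constant or linear term. All series in this construction terminate, because the weights are negative and bounded. So the map is polynomial and the identification is global.

A non-linear term involving a vector of $H^1_{-t}$ would have weight less than $-t$, so there is no such term. Thus $C=H^1_{-t}\times C'$, where $C'\subset H^1/H^1_{-t}$ is defined by $\dim H^2$ equations. Apply (S1) and (S2) to $C'$. The first factor shifts degrees by $2\dim H^1_{-t}$.
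\end{proof}

\section{The contributions of the unstable strata}

\subsection{The general estimate}
Take $\lambda$ dominant. Let $\theta$ be the highest root and put $t=\theta(\lambda)$. By \eqref{eq:RR}, \eqref{eq:contribution} and Lemma \ref{lem:cone},
\begin{equation}\label{eq:general}
H^k_\lambda=0\qquad\text{for }k<(2g-2)(\dim\lieu+\dim\lieg_t).
\end{equation}

Let $\Phi_j$ be the set of roots $\beta$ with $\beta(\theta^\vee)=j$. The positive roots are $\theta$, the roots in $\Phi_1$ and the positive roots in $\Phi_0$. The sum of $\beta(\theta^\vee)$ over the positive roots is $2\hv-2$. So $\Phi_1$ has
\[
p=2\hv-4
\]
elements. Let $e+1$ be the least dual Coxeter number of a component of $\Phi_0$, with the convention $e=1$ if $\Phi_0=\emptyset$. The values are as follows, where $n\geq3$, $n\geq2$ and $n\geq7$ in the first three columns.
\[
\begin{array}{c|cccccccc}
&\liesl(n)&\liesp(2n)&\lieso(n)&G_2&F_4&E_6&E_7&E_8\\\hline
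\Phi_0&A_{n-3}&C_{n-1}&A_1\times\lieso(n-4)&A_1&C_3&A_5&D_6&E_7\\
p&2n-4&2n-2&2n-8&4&14&20&32&56\\
e&\max(1,n-3)&n-1&1&1&3&5&9&17
\end{array}
\]
Put $\gamma=(g-1)e+1$. In all these cases $e\leq p/2$, and so
\begin{equation}\label{eq:gamma}
2\leq\gamma<(2g-2)p.
\end{equation}
Note also that $N=(2g-2)(p+2)$.

\begin{proposition}\label{prop:generic}
For every $\lambda\neq0$ we have $H^k_\lambda=0$ for $k<N$. If $\lambda$ does not vanish on $\Phi_0$, then $H^k_\lambda=0$ for $k<N+2\gamma-2$.
\end{proposition}

\begin{proof}
For a positive root $\beta$, let $w(\beta)$ be $0$, $1$ or $2$ according as $\beta(\lambda)=0$, $0<\beta(\lambda)<t$ or $\beta(\lambda)=t$. The map $\beta\mapsto\theta-\beta$ is an involution of $\Phi_1$, and $w(\beta)+w(\theta-\beta)=2$. Hence
\[
\dim\lieu+\dim\lieg_t=\sum_{\beta>0}w(\beta)=2\hv-2+\sum_{0<\beta\in\Phi_0}w(\beta).
\]
With \eqref{eq:general}, this gives the first claim. It also gives $\dim\lieu\geq\hv-1$. Applying this last inequality to a component of $\Phi_0$ on which $\lambda$ does not vanish, we see that the final sum is at least $e$. This gives the second claim.
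\end{proof}

Suppose now that $\lambda$ vanishes on $\Phi_0$. Outside type $A$, this means that $\lambda$ is a multiple of $\theta^\vee$. The same holds for a non-inner class of type $A$: there $L$ is not contained in $G_0$, so $\lambda$ is fixed by the diagram automorphism. For $\GL(n,\CC)$, the ranks of the Harder--Narasimhan quotients are $(1,n-2,1)$, $(1,n-1)$ or $(n-1,1)$. We call the strata of the last two kinds \emph{line strata}, and the other strata with $\lambda|_{\Phi_0}=0$ \emph{Heisenberg strata}.

In both cases we shall use an elementary fact. Let $s$ be a non-zero section of a line bundle $J$, with divisor $D$, and let $W$ be a vector bundle. Then extensions of $J$ by $W$, together with a lift of $s$, are classified by
\begin{equation}\label{eq:lift}
\Ext^1(J/\cO s,W)\cong H^0(W|_D).
\end{equation}

\subsection{Heisenberg strata}
Here $\lieu=\lieu_1\oplus\lieg_\theta$, where $\lieu_1$ is the sum of the root spaces of $\Phi_1$. Put $W=E_L(\lieu_1)$ and $J=E_L(\lieg_\theta)$. We call $m=\deg J\geq1$ the \emph{degree} of the stratum. The bracket is a symplectic form on $W$ with values in $J$. So $\rk W=p$ and $\deg W=mp/2$.

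If the bundle $E_L$ is semistable, then so are the bundles $E_L(\lieg_j)$. This is clear for $\GL(n,\CC)$. Outside type $A$ it holds because the connected centre of $L_0$ acts on $\lieu_1$ by scalars. For a non-inner class of type $A$, the pull-back of $W$ to a double covering is a sum of two semistable bundles exchanged by the covering involution.

\begin{proposition}\label{prop:heis}
For a Heisenberg stratum of degree $m$ we have $H^k_\lambda=0$ for $k\leq N+\min(mp,\gamma)$. If the stratum is non-empty, $mp+2\leq\gamma$ and $\Lambda=\kk$, then $H^{N+mp+1}_\lambda\neq0$. For $\GL(n,\CC)$ this last group has dimension one.
\end{proposition}

\begin{proof}
We drop the subscript $\lambda$. Let $i:\sY\to\sZ$ be the locus where $E_L$ is unstable.

\emph{Step 1: $i^!\F\in D^{\geq N+\gamma+1}$.}
Factor $q$ as $\sZ^-\to\mathfrak V\to\sZ$, where $\mathfrak V$ classifies Higgs bundles for the group $P^-/\exp\lieg_{-\theta}$. The fibre of $\mathfrak V$ is $\HH^1(W^*)$. Since $\HH^0(W^*)=0$, the cone $\mathfrak V$ is locally the kernel of a map of vector bundles whose ranks differ by $(2g-2)p$. The obstruction to lifting a point of $\mathfrak V$ to $\sZ^-$ lies in $\HH^2(J^*)$. When it vanishes, the lifts form a torsor under $\HH^1(J^*)$.

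Put $\liel'=[\liel,\liel]$. The homomorphism $L\to\CC^*\times\Aut(\liel')$, with first component $\theta$, is onto on Lie algebras, with central kernel. So $\sZ\to\sH_1\times\sM_{\Aut(\liel')}$ is smooth. The claim is local, so we work on a chart $Z$ of $\sZ$ which is smooth, of pure relative dimension, over a product $T\times T'$ of affine charts of the two factors.

Stratify $T$ by smooth connected affine subvarieties $T_\alpha$ on which $a=\dim\HH^0(J)$ is constant. Let $j_\alpha:Z_\alpha\to Z$ be the preimage of $T_\alpha$. Then $j_\alpha$ is affine. By Proposition \ref{prop:codim}, $Z_\alpha$ is a local complete intersection, and $\sY$ meets its closure in codimension at least $\gamma$. (If $\liel'=0$, then $\sY$ is empty.) The complex $\F$ is an iterated extension of the complexes $\F_\alpha=j_{\alpha!}j_\alpha^*\F$, so it suffices to treat these.

If $a=0$, the fibres of $q$ over $Z_\alpha$ are affine spaces of dimension at least $(2g-2)(p+1)$. Then $\F_\alpha$, and hence $i^!\F_\alpha$, lies in $D^{\geq N+(2g-2)p}$. This is enough, by \eqref{eq:gamma}.

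If $a\geq1$, then over $Z_\alpha$ the stack $\sZ^-$ is an affine bundle of rank $2g-2+a$ over a subscheme of $\mathfrak V$ defined locally by $a$ equations. By (S1) and (S2), $\F_\alpha\in\pD^{\geq d}$ with
\[
d=\dim Z_\alpha+(2g-2)p-a+2(2g-2+a)=\dim Z_\alpha+N+a.
\]
Now (S3) gives the claim.

\emph{Step 2: setting the Higgs field to zero.}
The complement $\sZ\smallsetminus\sY$ is the cone of all Higgs fields over a stack $\sN$ of semistable $L$-bundles. The complex $\F$ is equivariant for scaling the Higgs field. By Step 1 and (S4), the restriction map
\begin{equation}\label{eq:restriction}
H^k(\sZ,\F)\longrightarrow H^k(\sN,\F)
\end{equation}
is injective for $k\leq N+\gamma$ and bijective for $k<N+\gamma$.

\emph{Step 3: the complex $\F|_\sN$.}
Let $\sN^-$ be the stack of $P^-$-bundles over $\sN$. The fibres of $\sN^-\to\sN$ are affine spaces of dimension $(g-1)(p+1)+m(p/2+1)$. Over $\sN$, the stack $\sZ^-$ is the cone over $\sN^-$ with fibre $H^0(E(\lieu^-)\otimes K)$. Put
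\[
\chi=\chi(E(\lieu^-)\otimes K)=(g-1)(p+1)-m(p/2+1).
\]
By Serre duality and Lemma \ref{lem:fourier}, $\F|_\sN\cong f_!\Lambda[-2\chi]$. Here $f$ is the projection to $\sN$ from the stack of pairs $(E,\xi)$ with $E\in\sN^-$ and $\xi\in H^0(E(\lieg/\liep^-))$.

There is an extension
\[
0\to W\to E(\lieg/\liep^-)\to J\to0,
\]
and giving it is the same as giving the bundle $E/\exp\lieg_{-\theta}$. Let $s\in H^0(J)$ be the image of $\xi$.

On the closed part $s=0$, the fibres of $f$ are affine spaces at least as large as those of $\sN^-\to\sN$. So this part contributes to $\F|_\sN$ only in degrees at least $4(g-1)(p+1)=N+(2g-2)p$.

Let $\sigma:\mathfrak S\to\sN$ be the stack of pairs $(E_L,s)$ with $s\neq0$. Over a point of $\mathfrak S$, the extension together with $\xi$ varies in a vector space of dimension $mp$, by \eqref{eq:lift}. The lift to a $P^-$-bundle varies in a torsor under $H^1(J^*)$, which has dimension $g-1+m$. Since
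\[
2\chi+2(mp+g-1+m)=N+mp,
\]
the open part $s\neq0$ contributes $\sigma_!\Lambda[-N-mp]$. Therefore
\[
H^k(\sN,\F)\cong H^{k-N-mp}(\sN,\sigma_!\Lambda)\qquad\text{for }k<N+(2g-2)p.
\]

The map $\sigma$ is a $\CC^*$-bundle $\mathfrak S\to\mathbb P\mathfrak S$ followed by a proper map. So $H^j(\sN,\sigma_!\Lambda)$ vanishes for $j\leq0$, and equals $H^0(\mathbb P\mathfrak S,\Lambda)$ for $j=1$. Together with \eqref{eq:gamma} and \eqref{eq:restriction}, this proves the vanishing. If $mp+2\leq\gamma$, it also identifies $H^{N+mp+1}_\lambda$ with $H^0(\mathbb P\mathfrak S,\Lambda)$.

Every topological class of $L$-bundles contains a semistable bundle, by \eqref{eq:AB}. Twisting it by a line bundle of degree zero, through the central cocharacter $\theta^\vee$, multiplies $J$ by the square of that line bundle. So $J$ can be made effective, and $\mathfrak S\neq\emptyset$. For $\GL(n,\CC)$, the stack $\mathfrak S$ is the product of the symmetric power $S^mX$ with components of $\Bun_1$ and $\Bun^{ss}_{n-2}$. It is therefore connected.
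\end{proof}

\subsection{Line strata}
Let $G=\GL(n,\CC)$. By duality it suffices to study a stratum with Harder--Narasimhan quotients $(A,A')$ of ranks $(1,n-1)$. Put $V=\Hom(A',A)$. We call $\delta=\deg V\geq1$ the \emph{degree} of the stratum and of its dual.

The Higgs bundles $A$ and $V$ identify $\sZ_\lambda$ with the product of a component of $\sM_1$ and $\sM_{n-1}(\delta)$. The fibre of $q$ is $\HH^1(V^*)$, and $\HH^0(V^*)=0$. By \eqref{eq:RR} and Lemma \ref{lem:fourier}, $\F_\lambda\cong\pi_!\Lambda[-N]$, where $\pi$ is the cone with fibre $\HH^0(V)$.

Let $\sT$ be the stack of triples $(V,\varphi,s)$ with $(V,\varphi)\in\sH_{n-1}(\delta)$ and $0\neq s\in\HH^0(V)$. Let $\sT^{ss}$ be the open substack where $(V,\varphi)$ is semistable. For a local system on $\sH_{n-1}(\delta)$, let $C^k$ denote the relative cohomology of
\[
\sT^{ss}\longrightarrow\sM_{n-1}(\delta).
\]
By (S4), the projection to the factor $\sM_1$ gives a spectral sequence
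\begin{equation}\label{eq:leray}
H^a(\sM_1,C^b)\Longrightarrow H_\lambda^{N+a+b}.
\end{equation}

\begin{proposition}\label{prop:rank2}
Let $n=2$. Then $H^k_\lambda=0$ for $k\leq N+\delta$. If $\delta\leq2$ and $\Lambda=\kk$, then $H_\lambda^{N+\delta+1}\neq0$.
\end{proposition}

\begin{proof}
Here $\sT^{ss}=S^\delta X$ and $\sM_1(\delta)\simeq\Bun_1(\delta)\simeq\operatorname{Jac}(X)\times\CC\mathbb P^\infty$. The inclusion $S^jX\subset S^{j+1}X$ is that of an ample divisor, so it is $j$-connected. For large $j$, the space $S^jX$ is the complement of the zero section in a vector bundle of rank $j-g+1$ on $\Bun_1(j)$. Hence $S^\delta X\to\Bun_1(\delta)$ is $\delta$-connected.

For $\delta=1,2$, this map is not injective on $H^{\delta+1}$. Indeed $b_2(X)=1$ and $b_3(S^2X)=2g$ are smaller than the corresponding Betti numbers of the target. Now use \eqref{eq:leray}.
\end{proof}

For $n\geq3$ we need the following fact about vector bundles.

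\begin{lemma}\label{lem:pairs}
Let $\rho\geq2$. The map from the stack of pairs $(V,s)$, with $0\neq s\in H^0(V)$, to $\Bun_\rho(\delta)$ induces an isomorphism on cohomology with coefficients in any local system.
\end{lemma}

\begin{proof}
Let $\pi$ be the cone over $\Bun_\rho(\delta)$ with fibre $H^0(V)$. By (S4), we must show that $H^*(\Bun_\rho(\delta),\pi_!\Lambda)=0$. Fix $x\in X$, and let $\pi^\circ$ be the restriction of $\pi$ to the open set $s(x)\neq0$. Put
\[
O^k(\delta,\Lambda)=H^k(\Bun_\rho(\delta),\pi^\circ_!\Lambda).
\]

We claim that these groups all vanish. Otherwise let $k\geq0$ be the least degree in which one of them is non-zero, as $\delta\in\mathbb Z$ and $\Lambda$ vary. Let $\mathfrak F\to\Bun_\rho(\delta)$ be the bundle of full flags
\[
V(-x)=V_0\subset V_1\subset\dots\subset V_\rho=V.
\]
Pull-back to $\mathfrak F$ is injective on cohomology. On $\mathfrak F$, the complex $\pi^\circ_!\Lambda$ is an iterated extension of the complexes $\pi_{i!}\Lambda$, where $\pi_i$ has fibre $H^0(V_i)\smallsetminus H^0(V_{i-1})$.

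Extending the flag periodically, we see that $\mathfrak F$ is also a full flag bundle over $\Bun_\rho(\delta-\rho+i)$, by means of $V_i$. This projection is proper with simply connected fibres, so $\Lambda$ descends to a local system $\Lambda'$. Given $(V_i,s)$, the flags with $s\notin H^0(V_{i-1})$ form the empty set if $s(x)=0$, and a flag bundle over $\CC^{\rho-1}$ otherwise. So $H^k(\mathfrak F,\pi_{i!}\Lambda)$ is built from groups $O^{k-2a}(\delta-\rho+i,\Lambda')$ with $a\geq\rho-1\geq1$. These vanish by the choice of $k$. This contradiction proves the claim.

The closed set $s(x)=0$ is the cone with fibre $H^0(V(-x))$. By the claim, $H^*(\Bun_\rho(\delta),\pi_!\Lambda)$ is therefore unchanged when $\delta$ increases by $\rho$. But the stalk of $\pi_!\Lambda$ lies in degree $2h^0(V)\geq2(\delta-\rho(g-1))$, which tends to infinity with $\delta$.
\end{proof}

Define the \emph{level} of a line stratum to be $l=\lfloor\delta/(n-1)\rfloor+1$. It is the least degree of a line subbundle which destabilizes $V$.

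\begin{proposition}\label{prop:line}
Let $n\geq3$. For a line stratum of level $l$ we have $H^k_\lambda=0$ for $k<N+\min(lp,\gamma)$. If $lp+2\leq\gamma$ and $\Lambda=\kk$, then $H^{N+lp}_\lambda\cong\kk$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pairs} and scaling of the Higgs field, $\sT\to\sH_{n-1}(\delta)$ is an isomorphism on cohomology. By Proposition \ref{prop:generic} in rank $n-1$, the pair $(\sH_{n-1},\sM_{n-1})$ has no cohomology in degrees less than $4(g-1)(n-2)=(2g-2)p$. In view of \eqref{eq:gamma},
\begin{equation}\label{eq:C}
C^k\cong H^k(\sT,\sT^{ss};\Lambda)\qquad\text{for }k<\gamma.
\end{equation}

Stratify $\sT\smallsetminus\sT^{ss}$ by the Harder--Narasimhan type of $(V,\varphi)$, and then by the index $i$ of the first step of the filtration which contains $s$. Let $V_1,V_2,\dots$ be the quotients, of decreasing slopes and of ranks $r_1,r_2,\dots$. Choose decreasing weights, with $V_i$ of weight zero. The stratum is then of the form $\sZ^+$, where $\sZ$ classifies the $V_a$ together with $0\neq s\in\HH^0(V_i)$. So Proposition \ref{prop:morse} applies to it.

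Put $U=\bigoplus_{a<b}\Hom(V_a,V_b)$ and $V_{>i}=\bigoplus_{b>i}V_b$. A point of the fibre of $q$ is a deformation of the Higgs bundle in the directions $U$, together with a correction of $s$ with values in $V_{>i}$. It is governed by
\[
\lien^\bullet=\Omega^\bullet(X,U)\oplus\Omega^{\bullet-1}(X,V_{>i}),
\]
the shifted cone of the map $U\to V_{>i}$ given by evaluation at $s$. We have $H^0(\lien^\bullet)=0$ because $\HH^0(U)=0$. Evaluation is generically onto, hence onto on $\HH^2$, so $H^3(\lien^\bullet)=0$. By \eqref{eq:RR} and Lemma \ref{lem:cone}, the contribution of the stratum vanishes in degrees less than $(2g-2)(\rk U-\rk V_{>i})$.

Put $r'_i=r_i-1$ and $r'_a=r_a$ for $a\neq i$. Then $\sum r'_a=n-2$ and
\[
\rk U-\rk V_{>i}=\sum_{a<b}r'_ar'_b+\sum_{a<i}r_a.
\]
This is at least $e=\max(1,n-3)$, unless there are two steps, $i=1$ and $r_1=1$. Outside that case the contribution vanishes in degrees less than $2\gamma-2$, and hence in degrees less than $\gamma$.

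In the remaining case $V_1=\cO(D)$ with zero Higgs field, where $D$ is the divisor of $s$. Its degree $j$ is any integer $j\geq l$. So $\sZ=S^jX\times\sM_{n-2}(\delta-j)$. Write $(W,\varphi_W)$ for $V_2$. By \eqref{eq:lift}, an extension of $V_1$ by $W$ with a lift of $s$ is given by some $w\in H^0(W|_D)$. A Higgs field on it which extends $\varphi_W$ and kills the lift is unique, and exists exactly when $\varphi_Ww=0$. Thus $\sZ^-$ is the kernel of
\[
\varphi_W:H^0(W|_D)\longrightarrow H^0(W\otimes K|_D),
\]
a map between vector bundles of the same rank $j(n-2)=jp/2$.

By Proposition \ref{prop:codim}, (S1) and (S2), we have $q_!\Lambda\in\pD^{\geq\dim Z}$ on each chart $Z$ of $\sZ$. The locus where the bundle $W$ is unstable has codimension at least $\gamma$. By (S3) and (S4), restriction to the locus $\varphi_W=0$ gives a map
\[
H^k(\sZ,q_!\Lambda)\longrightarrow H^{k-jp}\bigl(S^jX\times\Bun^{ss}_{n-2}(\delta-j),\Lambda\bigr)
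\]
which is injective for $k<\gamma$ and bijective for $k<\gamma-1$.

By (R1) and \eqref{eq:C}, $C^k=0$ for $k<\min(lp,\gamma)$. Suppose that $lp+2\leq\gamma$ and $\Lambda=\kk$. Then the stratum $j=l$ contributes $\kk$ in degree $lp$. Since $p\geq2$, all other contributions vanish in degrees $\leq lp+1$. So $C^{lp}\cong\kk$ by (R2). We conclude by \eqref{eq:leray}.
\end{proof}

\section{Homotopy groups}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The coverings in Lemma \ref{lem:product} have genus at least $g$, so it suffices to treat the two cases fixed above. By Propositions \ref{prop:generic}, \ref{prop:heis}, \ref{prop:rank2} and \ref{prop:line}, every contribution vanishes in degrees $k\leq N+1$. By (R1), so does $H^k(\sH,\sM;\Lambda)$. Corollaries \ref{cor:pi1} and \ref{cor:criterion} show that $\B^{ss}(c)$ is non-empty and $N$-connected. The statement about $\kappa$ follows from \eqref{eq:fibration}.
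\end{proof}

Since $\M_G(c)$ is a continuous image of $\B^{ss}(c)$, this includes the main theorem of \cite{GO}, which we have not used.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $m=m(c)$. We find the integer $r$ of Corollary \ref{cor:criterion}. For the non-vanishing statements we take $\Lambda=\kk$.

\emph{Rank two.} There is one stratum for each $\delta=m,m+2,m+4,\dots$. By Proposition \ref{prop:rank2}, (R1) and (R2), we get $r=N+m+1$.

In the other cases we assume only that
\begin{equation}\label{eq:genus}
(g-1)e>m(c)(2\hv-4),
\end{equation}
that is, $mp+2\leq\gamma$. By the table, this follows from the hypotheses of the theorem. By Proposition \ref{prop:generic}, only Heisenberg strata and line strata then contribute in degrees $\leq N+mp+2$.

\emph{The case $G=\Aut(\lieg)$.} There are no line strata, and there is at most one Heisenberg stratum of each degree. We claim that the least degree which occurs is $m$.

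The stabilizer $P$ of the line $\lieg_\theta$ meets every component of $G$. So $G/P$ is connected and simply connected, and $\EE$ has a smooth reduction to $P$. Modify this reduction over a disc by the sphere in $G/P$ attached to a simple root $\alpha$. This changes $\deg J$ by $\pm\theta(\alpha^\vee)$. Unless $\lieg=\liesp(2n,\CC)$, one of these numbers is $1$, so every degree is attained. For $\liesp(2n,\CC)$, the root $\theta$ is twice the first fundamental weight. The degrees attained are then all even integers if $\EE$ is trivial, and all odd integers otherwise. Each such reduction gives a smooth $L$-bundle, which carries a semistable holomorphic structure. This proves the claim.

By Proposition \ref{prop:heis}, the stratum of degree $m$ first contributes in degree $N+mp+1$. Since $p\geq2$, the other strata contribute nothing in degrees $\leq N+mp+2$. By (R1) and (R2), $r=N+mp+1$.

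\emph{The case $G=\GL(n,\CC)$, $n\geq3$.} We may assume that the degree $d$ of the bundles satisfies $0\leq d<n$. The line strata of ranks $(1,n-1)$ have the degrees $\delta>0$ with $\delta\equiv-d\pmod n$. Those of ranks $(n-1,1)$ have the degrees $\delta>0$ with $\delta\equiv d\pmod n$. In a Heisenberg stratum the first line bundle has degree at least $1$ and the last has degree at most $0$. If $d=0$, the last has degree at most $-1$.

Hence all line strata have level at least $m$, and all Heisenberg strata have degree at least $m$. So all contributions vanish in degrees less than $r_0=N+mp$. It remains to show that $H^{r_0}(\sH,\sM;\kk)\neq0$.

Let $a$ be the number of line strata of level $m$, and let $b$ be the number of Heisenberg strata of degree $m$. A Heisenberg stratum of degree $1$ has a middle quotient of slope $(d-1)/(n-2)$, which must lie strictly between $0$ and $1$. We find
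\[
(a,b)=
\begin{cases}
(1,0)&\text{if }d=1\text{ or }d=n-1,\\
(2,1)&\text{if }d=0\text{ or }1<d<n-1.
\end{cases}
\]

Let $\sU$ be the open union of the strata whose Harder--Narasimhan polygon lies on or below that of one of these $a$ line strata. When $a=2$ the two polygons are incomparable. Indeed, their break points are $(1,1)$ and $(n-1,d)$ if $d\neq0$, and $(1,1)$ and $(n-1,1)$ if $d=0$. So each of the $a$ strata is closed in $\sU$. As nothing contributes in degree $r_0-1$, Proposition \ref{prop:line} gives $\dim H^{r_0}(\sU,\sM;\kk)\geq a$.

On the other hand, (R1) and Propositions \ref{prop:heis} and \ref{prop:line} give $\dim H^{r_0+1}(\sH,\sU;\kk)\leq b<a$. The exact sequence
\[
H^{r_0}(\sH,\sM;\kk)\to H^{r_0}(\sU,\sM;\kk)\to H^{r_0+1}(\sH,\sU;\kk)
\]
now shows that $r=r_0$.
\end{proof}

We turn to representations. Let $G$ be connected, with maximal compact subgroup $H$, and fix $x\in X$. Put $R_{\mathrm B}=\Hom(\pi_1X,G)$. Let $R_{\mathrm{Dol}}$ be the scheme of semistable $G$-Higgs bundles with vanishing rational characteristic classes and with a frame at $x$. Let $R^H$ be the space of solutions of Hitchin's equations with a unitary frame at $x$. It is a real analytic space, by the Kuranishi construction.

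We use the following form of the non-abelian Hodge theorem \cite[\S\S7, 9]{Si2}. The space $R^H$ embeds $H$-equivariantly in both $R_{\mathrm B}$ and $R_{\mathrm{Dol}}$, and these embeddings identify $\M=R^H/H$ homeomorphically with both quotients $R_{\mathrm B}/\!\!/G$ and $R_{\mathrm{Dol}}/\!\!/G$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $R'$ be $R_{\mathrm B}$ or $R_{\mathrm{Dol}}$. We first check that $R^H\subset R'$ is a weak equivalence. For $\mathrm{SL}(2,\CC)$ this is proved by heat flows in \cite{DWW}.

The fibre of $R^H$ over $y\in\M$ is an orbit $H/H_z$. It lies in the closed orbit $G/G_z$ over $y$, and $G_z$ is the complexification of $H_z$. So the two orbits are homotopy equivalent. Let $U$ run over the neighbourhoods of $y$. By Luna's slice theorem and Neeman's retraction onto the Kempf--Ness set \cite{Ne}, the inverse system of preimages of $U$ in $R'$ is homotopy equivalent to the closed orbit. The inverse system of preimages in $R^H$ is homotopy equivalent to $H/H_z$, because $R^H$ is real analytic and proper over $\M$. So the inclusion is an equivalence on germs over each point of $\M$. It therefore induces an equivalence on covering spaces and, by the Leray spectral sequence, an isomorphism on cohomology with arbitrary local coefficients. Hence it is a weak equivalence.

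Thus $R$ is weakly equivalent to a component of $R_{\mathrm{Dol}}$. By Theorem \ref{thm:A}, such a component is $\B^{ss}(c)/\G_x$ for some $c$, where $\G_x$ is the based gauge group. Its map to $B\G_x\simeq\Map_*(X,BG)_c$ has homotopy fibre $\B^{ss}(c)$, so it is an isomorphism on $\pi_k$ for $k\leq N$.

All components of $\Map_*(X,BG)$ are homotopy equivalent, as one sees by pinching off a sphere. So $\pi_kR\cong[\Sigma^kX,BG]$ for $1\leq k\leq N$. Finally, $\Sigma X$ is homotopy equivalent to a wedge of $2g$ two-spheres and one three-sphere. This gives the formula, where for $k=1$ we also use $\pi_2G=0$.
\end{proof}

\begin{remark}\label{rmk:known}\mbox{}
\begin{enumerate}
\item The statement on $\pi_0$ is due to Li \cite{Li} for connected semisimple groups, to Donagi and Pantev \cite{DoP} for connected reductive groups, and to Garc\'ia-Prada and Oliveira \cite{GO} in general. Fundamental groups for connected $G$ are studied in \cite{Li,BLR}.

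\item For $\GL(n,\CC)$ in coprime degree, Bradlow, Garc\'ia-Prada and Gothen \cite{BGG} compare the moduli space with the minimum of the Hitchin function. They obtain its homotopy groups up to degree $2(g-1)(n-1)-2$. In that case generators of the rational cohomology \cite{Ma} and the Betti numbers \cite{Sch} are also known. Our results need no coprimality, and apply to the singular stacks attached to all reductive groups.

\item In rank two, the equivariant Betti numbers of $\B^{ss}$ are computed in \cite{DWWW}, extending \cite{Hi}. Formula \eqref{eq:contribution} generalizes the Bott isomorphism proved there, and Proposition \ref{prop:rank2} is a dual form of their calculation with symmetric products. Morse theory on singular varieties is developed analytically in \cite{Wi}. Braden's theorem was applied to stacks of bundles by Drinfeld and Gaitsgory \cite{DG}.

\item Cliff, Nevins and Shen \cite{CNS} show that $\kappa^*$ is not onto in rational cohomology when $G$ is connected with disconnected centre. Theorem \ref{thm:A} shows that, for any $G$, neither new classes nor relations appear in degrees up to $N$.
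\end{enumerate}
\end{remark}

\end{document}
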